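# On the convergence rate of the large time step Godunov scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove $L^1$ error estimates for LeVeque's large time step Godunov scheme, applied to a scalar conservation law with BV data of any size, at arbitrary Courant numbers. For a uniformly convex flux the error is $O(h^{1/2})$, the optimal rate of monotone schemes. For convex fluxes we also obtain bounds which do not depend on the Courant number. For a general flux, the rate $h^{1/2}$ is reached by shortening a vanishing fraction of the time steps.

The scheme has no maximum principle and no discrete entropy inequality. Following an idea of Bianchini and Modena, we use instead functionals defined on waves, whose failure to be monotone is paid for by cancellations.

**Contents.** 1. Introduction. 2. Riemann problems and averages. 3. Waves in the large time step scheme. 4. Uniformly convex fluxes. 5. Unbounded Courant numbers. 6. General fluxes. Appendix A. Two counterexamples.

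## 1. Introduction

This paper concerns the numerical approximation of
$$u_t+f(u)_x=0,\qquad u(0,\cdot)=\bar u\in BV(\mathbb R),\tag{1.1}$$
with $f\in C^1(\mathbb R)$. Set
$$V=\operatorname{TV}(\bar u),\qquad J=\{v:\ |v-\bar u(-\infty)|+|v-\bar u(+\infty)|\le V\},\qquad M=\max_J|f'|,$$
and assume $V,M>0$. The entropy solution $u$ of Kruzhkov [Kr] takes values in $J$ and satisfies
$$\operatorname{TV}(u(t))\le V,\qquad \|u(t)-u(t')\|_1\le MV|t-t'|.\tag{1.2}$$

Fix grid points $x_j=jh$ and time steps $\tau_n\in(0,\tau]$, and put $t_N=\sum_{n<N}\tau_n$. Let $\Pi$ be the averaging operator on the cells $[x_j,x_{j+1})$, and let $u^0=\Pi\bar u$. If $R^n_j$ solves the Riemann problem given by the jump of $u^n$ at $x_j$, the *large time step Godunov scheme* of LeVeque [Le] is
$$\tilde u^n(t)=u^n+\sum_j\big(R^n_j(t)-R^n_j(0)\big),\qquad u^{n+1}=\Pi\,\tilde u^n(\tau_n).\tag{1.3}$$
Waves thus pass through each other during a step, and the *Courant number* $K=M\tau/h$ may be arbitrarily large. LeVeque showed that (1.3) diminishes the total variation and that its limits are weak solutions. He conjectured that they are entropy solutions.

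For $K\le1$, (1.3) is Godunov's scheme. Its error is $O(h^{1/2})$ by Kuznetsov's theorem [Ku], and this rate is optimal for BV data [TT, Sa]. For large $K$ the entropy inequalities behind this theorem are false (Appendix A).

Wang and Warnecke [WW] proved entropy consistency for convex fluxes when $K$ is close to $1$ or the data are monotone. Wang, Wen and Zhou [WWZ] allow any $K$ for convex fluxes, under conditions on the total variation of the data. Lucier [Lu] and Qiu and Shu [QS] treat large time step methods in which the interactions inside a step are resolved, which is what (1.3) avoids. For the large time step Glimm scheme, an error bound for $K\le 1$ is in [HWW]. We know of no error estimate for (1.3) which holds for general BV data and large $K$.

### 1.1. Main results

Our aim is to extend Kuznetsov's estimate beyond the CFL condition. Write
$$\mathcal E(t)=V\Big(h+4\sqrt{(1+K)Mth}\Big).$$

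**Theorem 1.** *Let $f\in C^2$ and $0<c_0\le f''\le c_1$ on $J$. For every $K$ and every $N$,*
$$\|u^N-u(t_N)\|_1\le\mathcal E(t_N)+750\,(1+K)^3\,\frac{c_1}{c_0}\,V\sqrt{c_1Vt_Nh}.$$

The exponent of $h$ cannot be improved. Indeed, for constant steps and $k\in\mathbb Z$, adding $khu/\tau$ to the flux only shifts $u^n$ and $u(t_n)$ by $k$ cells per step. Every example for Godunov's scheme therefore gives one with large $K$.

At the price of a logarithm, the dependence on $K$ can be removed.

**Theorem 2.** *Let $f\in C^2$ and $0\le f''\le c_1$ on $J$. Let $\bar u$ be constant on each side of an interval of length $\ell$, and let $\tau_n=\tau$ and $K\ge1$. Then for $N\ge1$*
$$\|u^N-u(t_N)\|_1\le C\sqrt{\ell+t_N}\,\Big[\big(\tau\log eN\big)^{1/2}+\big(t_Nh\log eN\big)^{1/4}\Big],$$
*where $C$ depends only on $M,V,c_1$. If $f''\ge c_0>0$ on $J$, the second term can be dropped, with $C$ depending also on $c_0$.*

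The last result needs no convexity. It involves the *amount of crossing* $E_n(t)$, a quantity computable from $u^n$ and defined in (3.4).

**Theorem 3.** *Let $f\in C^1$, and let $K$ be arbitrary.*

*(a) Fix $\theta>0$. Take $\tau_n=\tau$ if $E_n(\tau)\le\theta Vh$. Otherwise let $\tau_n$ minimize $\operatorname{TV}(\Pi\tilde u^n(t))$ over $t\in[0,\tau]$. The second case occurs at most $8K^2/\theta$ times, always with $\tau_n>0$, and*
$$\|u^N-u(t_N)\|_1\le\mathcal E(t_N)+16K^2Vh+2\theta MVt_N/K.$$

*(b) Let the $\tau_n$ be independent random variables. Assume that $\mathbb P(\tau_n\in S)\ge\omega|S|/\tau$ for some $\omega>0$ and all Borel sets $S\subset(0,\tau)$. Then*
$$\mathbb E\sup_{t_N\le T}\|u^N-u(t_N)\|_1\le\mathcal E(T)+16K^2Vh/\omega.$$

For fixed $K$ and $\theta=\sqrt h$, the error in (a) is $O(\sqrt h)$, and only $O(h^{-1/2})$ steps are shortened. Random time steps were proposed by Lindqvist, Aursand, Flåtten and Solberg [LAFS], on heuristic and numerical grounds, for the Roe version of (1.3).

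We do not claim that the powers of $K$, the logarithms or the exponent $1/4$ are sharp. For nonconvex fluxes, apart from Remark 6.2, our estimates concern only the step choices of Theorem 3.

### 1.2. Sketch of the proof

Bianchini and Modena [BM] bound the total change of wave speeds in the Glimm and wavefront tracking schemes. We take three ideas from their work.

1. Jumps are split into infinitesimal waves, and estimates are written for pairs of waves.
2. The difference of two speeds is controlled by the variation between the two waves.
3. An interaction functional need not be monotone. It suffices that its increase be bounded by the amount of cancellation, since the total cancellation is at most $V$.

Their functional, like the local-in-time one of Baitenov and Modena [BaM], is designed for waves which merge or cancel when they meet. In (1.3) two waves may cross many times and do neither, so different functionals are needed.

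We first show that the error is at most $\mathcal E(t_N)+2\sum_nE_n$. Here $E_n$ measures how far opposite waves with the same state overshoot each other in step $n$. Two waves that cross would cancel if the step were stopped at the right moment, and this gives Theorem 3.

For a uniformly convex flux, $E_n$ is bounded by a multiple of $\tau_na_n$, where $a_n$ is the largest positive jump of $u^n$. Oleinik's decay of $a_n$ fails, because a rarefaction can pass through a shock and land on another rarefaction. We replace it by the quadratic estimate
$$\sum_n\tau_na_n^2\le 136\,(2K+3)^2\,\frac{c_1}{c_0^2}\,Vh.\tag{1.4}$$
It comes from a functional $\mathfrak Q$ which adds up the well separated peaks of the positive jumps. Superposition does not increase $\mathfrak Q$, spreading decreases it quadratically, and only cancellation can increase it. Theorem 1 follows from (1.4) by the Cauchy–Schwarz inequality.

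For Theorem 2 we use that, during a step, waves can cross a minimal backward characteristic (see [Da]) only from right to left. The mass of the waves on its left plays the role of the pairs which have already interacted in [BM]. Adding a multiple of this mass to the primitive of $u^n$ produces a supersolution of the Hamilton–Jacobi equation, up to cancellations.

### 1.3. Structure of the paper

Section 2 collects two elementary results. Section 3 defines the waves and bounds the error by the amount of crossing. Sections 4, 5 and 6 prove Theorems 1, 2 and 3. Appendix A shows why the usual arguments do not apply.

### 1.4. Notations

- Piecewise constant functions are right continuous, and $d_j^n=u^n(x_j)-u^n(x_j-)$.
- $[z]^+=\max\{z,0\}$, and $\mathbf 1[\cdot]$ is the indicator of a condition.
- $\|\cdot\|_1$ is the norm of $L^1(\mathbb R)$ or of $\ell^1(\mathbb Z)$.
- $q(v,k)=\operatorname{sign}(v-k)(f(v)-f(k))$. It is symmetric, and $M$-Lipschitz in each variable on $J$.

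## 2. Riemann problems and averages

### 2.1. Convex envelopes

Let $a\ne b$ be states in $J$. Let $g$ be the convex envelope of $f$ on $[a,b]$ if $a<b$, and its concave envelope on $[b,a]$ if $a>b$. The Riemann problem with left state $a$, right state $b$ and jump at $0$ is solved by
$$R(t,x)=a+\operatorname{sign}(b-a)\,\big|\{v\text{ between }a\text{ and }b:\ tg'(v)\le x\}\big|.\tag{2.1}$$
For a.e. $v$, the number $g'(v)$ is a value taken by $f'$ between $a$ and $b$. If $f$ is convex, then $g=f$ when $a<b$, and $g$ is affine when $a>b$.

**Lemma 2.1.** *For every $k$, the oriented integral $\int_a^b\operatorname{sign}(v-k)g'(v)\,dv$ is at least $q(b,k)-q(a,k)$.*

*Proof.* Since $g=f$ at $a$ and $b$, the two quantities are equal unless $k$ lies strictly between $a$ and $b$. In that case their difference is $2\operatorname{sign}(b-a)(f(k)-g(k))\ge0$. ∎

### 2.2. Averages of rarefactions

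Let $0<\alpha\le\beta$, and let $(b_j)_{j\in\mathbb Z}$ satisfy $b_j-b_{j-1}\ge1$. Let $\mu$ be a finite measure whose density lies in $[1/\beta,1/\alpha]$ on each interval $(b_{j-1}+1,b_j)$ and vanishes elsewhere. Set
$$p_j=\mu\big([b_{j-1}+1,b_j]\big),\qquad p'_m=\int[1-|y-m|]^+\,d\mu(y).$$
Let $\Gamma(m)$ be the set of those $j$ for which $(b_{j-1},b_j)$ meets $(m-1,m)$. It has one or two elements, and
$$\max\Gamma(m)\le\min\Gamma(m')\qquad\text{for }m<m'.\tag{2.2}$$

**Proposition 2.2.** *We have $p_m'\le1/\alpha$ and*
$$\max_{j\in\Gamma(m)}p_j\ \ge\ p'_m+\frac\alpha4\,(p_m')^2.\tag{2.3}$$
*If $p'_m<1/(4\beta)$, then also*
$$\min_{j\in\Gamma(m)}p_j\ \le\ p'_m+4\beta\,(p_m')^2.\tag{2.4}$$

Inequality (2.3) is a form of the discrete Oleinik estimate of [GL, BO].

*Proof.* The first bound follows from the bound on the density. Put $G(x)=\mu([x,x+1])$, so that $p'_m=\int_{m-1}^mG$. Let $\vartheta(x)$ be the distance from $x$ to the set $\{b_i\}$.

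If $x\in[b_{j-1},b_j]$, the only interval charged by $\mu$ which meets $[x,x+1]$ is $(b_{j-1}+1,b_j)$. The intersection has length $\min\{\vartheta(x),1,b_j-b_{j-1}-1\}$. Hence
$$\min\{p_j,\ 1/\beta,\ \vartheta(x)/\beta\}\le G(x)\le\min\{p_j,\ \vartheta(x)/\alpha\}.\tag{2.5}$$

*Proof of (2.3).* Suppose first that $\Gamma(m)=\{j\}$. Then $\bar\mu=\mu((m-1,m+1))$ satisfies $p'_m\le\bar\mu\le p_j$. Since the density is at most $1/\alpha$,
$$\bar\mu-p'_m=\int_{(m-1,m+1)}|y-m|\,d\mu\ge\alpha\bar\mu^2/4,$$
and (2.3) follows.

Otherwise some $b_i$ lies in $(m-1,m)$. Let $z$ be the smaller of $1/\alpha$ and $\max_{\Gamma(m)}p_j$. By (2.5), the set $\{G>t\}\cap(m-1,m)$ has measure at most $1-\alpha t$ for $t<z$, and is empty for $t\ge z$. So $p'_m\le z-\alpha z^2/2$, which gives $z\ge p'_m+\alpha(p'_m)^2/2$.

*Proof of (2.4).* Let $z$ be the smaller of $1/(2\beta)$ and $\min_{\Gamma(m)}p_j$. The points $b_i$ are at least $1$ apart, so for $t<z$ the set $\{\vartheta\le\beta t\}\cap(m-1,m)$ has measure at most $2\beta t$. By (2.5),
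$$p'_m\ge\int_0^z(1-2\beta t)\,dt=z-\beta z^2\ge z/2.$$
Thus $z\le2p'_m<1/(2\beta)$. It follows that $z=\min_{\Gamma(m)}p_j$ and $z\le p'_m+4\beta(p'_m)^2$. ∎

## 3. Waves in the large time step scheme

### 3.1. Definition of waves

We use the enumeration of waves of [BM], renewed at every step. Fix $n$. A *wave* is a couple $s=(j,v)$ with $v$ strictly between $u^n(x_j-)$ and $u^n(x_j)$. It has

- *position* $\mathtt x(s)=x_j$ and *state* $\hat u(s)=v$;
- *sign* $\mathcal S(s)=\operatorname{sign}d^n_j$;
- *speed* $\sigma(s)=g'(v)$, where $g$ is the envelope for the jump at $x_j$.

The set $\mathcal W$ of waves carries the measure $ds$ which is Lebesgue measure on each jump. Its total mass is $\operatorname{TV}(u^n)$. With $\mathtt y(t,s)=\mathtt x(s)+t\sigma(s)$, formulas (1.3) and (2.1) give
$$\tilde u^n(t,x)=\bar u(-\infty)+\int_{\mathcal W}\mathcal S(s)\,\mathbf 1[\mathtt y(t,s)\le x]\,ds.\tag{3.1}$$

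The operator $\Pi$ turns a unit jump at $y$ into jumps $w_m(y)=[1-|y-x_m|/h]^+$ at the points $x_m$. So the jump of $\Pi\tilde u^n(t)$ at $x_m$ is $P^+_m(t)-P^-_m(t)$, where
$$P^\pm_m(t)=\int_{\{\mathcal S=\pm1\}}w_m(\mathtt y(t,s))\,ds.$$
The *amount of cancellation* is the continuous function
$$\mathcal C_n(t)=2\sum_m\min\{P_m^+(t),P_m^-(t)\}=\operatorname{TV}(u^n)-\operatorname{TV}(\Pi\tilde u^n(t)).\tag{3.2}$$
When the argument $t$ is omitted, it is understood to be $\tau_n$.

By induction, $u^n$ and $\tilde u^n(t)$ have variation at most $V$ and the same limits at $\pm\infty$ as $\bar u$. Hence they take values in $J$, we have $|\sigma|\le M$, and
$$\operatorname{TV}(u^N)+\sum_{n<N}\mathcal C_n\le V.\tag{3.3}$$

### 3.2. Pairs of waves

For a.e. $v$ there are finitely many waves $s_1,\dots,s_\nu$ with state $v$. We list them from left to right. They lie at distinct grid points and have alternating signs, and $s_1$ is positive exactly when $v>\bar u(-\infty)$.

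We call $(s_i,s_{i+1})$ a *pair of neighbours*. The set $\mathcal P$ of these pairs carries the measure $d\pi$ obtained by summing over $i$ and integrating in $v$. Each pair contains one positive wave, and each wave belongs to at most two pairs. The *amount of crossing* is
$$E_n(t)=\int_{\mathcal P}[\mathtt y(t,s)-\mathtt y(t,s')]^+\,d\pi(s,s').\tag{3.4}$$
The integrand is nondecreasing in $t$ and at most $2Mt$.

### 3.3. The error formula

**Proposition 3.1.** *For every $f\in C^1$ and all time steps $\tau_n\le\tau$,*
$$\|u^N-u(t_N)\|_1\le\mathcal E(t_N)+2\sum_{n<N}E_n.$$

The proof combines Brenier's decomposition into levels [Br] with Kuznetsov's argument [Ku].

*Proof. Step 1.* Fix $n$. For the waves with state $v$, put $z_i=\mathbf 1[\mathtt y(s_i)\le x]$, and define
$$\chi(v,x)=\mathbf 1[v<\bar u(-\infty)]+\sum_i\mathcal S(s_i)z_i,\qquad e(x)=\int\operatorname{dist}(\chi(v,x),[0,1])\,dv.$$
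One of $\chi$ and $1-\chi$ equals $z_1-z_2+z_3-\cdots$. Grouping consecutive terms in the two possible ways gives
$$-\sum_{i\text{ odd}}[z_{i+1}-z_i]^+\le z_1-z_2+z_3-\cdots\le1+\sum_{i\text{ even}}[z_{i+1}-z_i]^+.$$
Since $\int[z_{i+1}-z_i]^+dx=[\mathtt y(s_i)-\mathtt y(s_{i+1})]^+$, we get $\|e\|_1\le E_n$.

*Step 2.* By (3.1), $\tilde u^n-k=\int(\chi-\mathbf 1[v<k])\,dv$ for every $k$. Therefore
$$|\tilde u^n-k|\le\int\operatorname{sign}(v-k)\big(\chi-\mathbf 1[v<k]\big)\,dv+2e.$$
If $\mathtt y$ is replaced by $\mathtt x$, the last integral equals $|u^n-k|$. Hence
$$|\tilde u^n-k|-|u^n-k|\le\int_{\mathcal W}\mathcal S\operatorname{sign}(\hat u-k)\big(\mathbf 1[\mathtt y\le x]-\mathbf 1[\mathtt x\le x]\big)\,ds+2e.$$
Let $\psi\ge0$ be Lipschitz with compact support. By Jensen's inequality and the symmetry of $\Pi$,
$$\int\big(|u^{n+1}-k|-|u^n-k|\big)\psi\le-\int_{\mathcal W}\mathcal S\operatorname{sign}(\hat u-k)\int_{\mathtt x(s)}^{\mathtt y(s)}\Pi\psi\,dx\,ds+2\int\psi\,\Pi e.$$
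Put $\delta=(1+K)h$. In the inner integral, $\Pi\psi$ differs from $\psi(\mathtt x(s))$ by at most $\int_{|x-\mathtt x(s)|\le\delta}|\psi'|$. Applying Lemma 2.1 at each grid point, we obtain
$$\begin{aligned}\int\big(|u^{n+1}-k|-|u^n-k|\big)\psi\le{}&\tau_n\int q(u^n,k)\psi'+2\int\psi\,\Pi e\\&+M\tau_n\int_{\mathcal W}\int_{|x-\mathtt x(s)|\le\delta}|\psi'|\,dx\,ds.\end{aligned}\tag{3.5}$$

*Step 3.* For $r>0$ let $\varrho(z)=r^{-1}[1-|z|/r]^+$, so that $\|\varrho'\|_1=2/r$. Define
$$\Phi(a,b)=\iint|a(x)-b(z)|\,\varrho(x-z)\,dx\,dz.$$
Take $k=u(t_{n+1},z)$ and $\psi=\varrho(\cdot-z)$ in (3.5), and integrate in $z$. This gives
$$\begin{aligned}\Phi(u^{n+1},u(t_{n+1}))-\Phi(u^n,u(t_{n+1}))\le{}&\tau_n\iint q\big(u^n(x),u(t_{n+1},z)\big)\varrho'(x-z)\,dx\,dz\\&+2E_n+4MV\delta\tau_n/r.\end{aligned}$$
The entropy inequality for $u$, with $k=u^n(x)$, gives
$$\Phi(u^n,u(t_{n+1}))-\Phi(u^n,u(t_n))\le-\int_{t_n}^{t_{n+1}}\!\!\iint q\big(u^n(x),u(t,z)\big)\varrho'(x-z)\,dx\,dz\,dt.$$
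By (1.2), the two terms containing $q$ add up to at most $M^2V\tau_n^2/r\le MV\delta\tau_n/r$.

Finally, $\Phi(u^n,u(t_n))$ differs from $\|u^n-u(t_n)\|_1$ by at most $rV/3$, and $\|u^0-\bar u\|_1\le hV$. Summing over $n$,
$$\|u^N-u(t_N)\|_1\le V\Big(h+\frac{2r}3+\frac{5M\delta t_N}r\Big)+2\sum_{n<N}E_n.$$
The choice $r=3\sqrt{M\delta t_N}$ concludes the proof. ∎

## 4. Uniformly convex fluxes

In this section $0<c_0\le f''\le c_1$ on $J$, and $a_n=\max_j[d^n_j]^+$.

### 4.1. The main theorem for uniformly convex fluxes

We will define a functional $\mathfrak Q$ on nonnegative summable sequences, with $0\le\mathfrak Q(p)\le\|p\|_1$. Write $\mathfrak Q_n$ for its value on $([d_j^n]^+)_j$, and $P^+=(P^+_m)_m$. The functional will have two properties:
$$\mathfrak Q(P^+)\le\mathfrak Q_n-\frac{c_0\,\tau_n\,a_n^2}{8(2K+3)^2h},\tag{4.1}$$
$$\mathfrak Q_{n+1}\le\mathfrak Q(P^+)+16\,\frac{c_1}{c_0}\,\mathcal C_n.\tag{4.2}$$
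They are proved in Theorems 4.3 and 4.4. Adding them and summing over $n$, with $\mathfrak Q_0\le V$ and (3.3), yields (1.4). Let us first see how (1.4) implies Theorem 1.

**Proposition 4.1.** $E_n\le4K(4K+1)\,c_1V\,\tau_na_n$.

*Proof.* Let $(s,s')\in\mathcal P$ have positions $x_j<x_{j'}$ and $\mathtt y(s)>\mathtt y(s')$. Then $\tau(\sigma(s)-\sigma(s'))>(j'-j)h$. Hence $j'-j<2K$ and
$$\frac h\tau<\sigma(s)-\sigma(s')\le c_1\sum_{i=j}^{j'}|d^n_i|.$$
So $j$ and $j'$ belong to the set $\Sigma$ of indices $m$ with $\sum_{|i-m|<2K}|d_i^n|>h/(c_1\tau)$. Summing this inequality over $m$ gives $\#\Sigma\le(4K+1)c_1V\tau/h$.

The positive waves with index in $\Sigma$ have mass at most $a_n\#\Sigma$. The pairs which cross therefore have measure at most $2a_n\#\Sigma$, and on them the integrand of (3.4) is at most $2M\tau_n$. ∎

*Proof of Theorem 1.* By Proposition 4.1, the Cauchy–Schwarz inequality and (1.4),
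$$2\sum_{n<N}E_n\le8\sqrt{136}\;K(4K+1)(2K+3)\,\frac{c_1}{c_0}\,V\sqrt{c_1Vt_Nh}.$$
Since $K(4K+1)(2K+3)\le8(1+K)^3$ and $64\sqrt{136}<750$, Proposition 3.1 gives the result. ∎

### 4.2. Definition of $\mathfrak Q$

Set $\Lambda=32c_1/c_0$. A *chain* is a finite list of integers $j_0\le i_1\le j_1\le\dots\le i_\nu\le j_\nu$, with $\nu\ge0$. We call the $j_l$ *peaks* and the $i_l$ *valleys*. Define
$$\mathfrak Q(p)=\sup_{\text{chains}}\Big\{\sum_{l=0}^\nu p_{j_l}-\Lambda\sum_{l=1}^\nu p_{i_l}\Big\}.$$
This is a multiplicative analogue of the truncated variation of [Lo]. It ignores oscillations of $p$ by a factor smaller than $\Lambda$.

A chain is *reduced* for $p$ if $\Lambda p_{i_l}<\min\{p_{j_{l-1}},p_{j_l}\}$ for all $l\ge1$. If this fails for some $l$, deleting $i_l$ and the lower adjacent peak does not decrease the value of the chain. So the supremum may be taken over reduced chains. The indices of a reduced chain are strictly increasing.

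A *run* is a maximal interval $I\subset\mathbb Z$ on which $d^n_j\ge0$. We put $p^I=d^n\mathbf 1_I$.

**Lemma 4.2.** *For nonnegative summable sequences the following hold.*

1. $0\le\mathfrak Q(p)\le\|p\|_1$ *and* $|\mathfrak Q(p)-\mathfrak Q(\bar p)|\le\Lambda\|p-\bar p\|_1$.
2. $\mathfrak Q$ *is countably subadditive.*
3. $\sum_I\mathfrak Q(p^I)\le\mathfrak Q_n$.

*Proof.* Point 1 holds because the indices of a reduced chain are distinct. Point 2 holds because the value of a fixed chain is linear in $p$.

For Point 3, take finitely many runs with $p^I\ne0$, and for each a reduced chain of positive value. Its peaks carry positive entries, so the chain lies in $I$. Between two runs there is an index with $d^n_j<0$. Using such indices as valleys, we join the chains into one chain for $[d^n]^+$, whose value is the sum of the values. ∎

### 4.3. Decreasing part of $\mathfrak Q$

**Theorem 4.3.** *Inequality (4.1) holds.*

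*Proof.* Put $\lambda=\tau_n/h$, $\alpha=\lambda c_0$ and $\beta=\lambda c_1$, so that $\Lambda=32\beta/\alpha$.

*Step 1.* Fix a run $I$ with $p=p^I\ne0$, and let $p'$ be the contribution of its waves to $P^+$. Let $(v_j)_{j\in\mathbb Z}$ satisfy $v_j-v_{j-1}=p_j$, with $v_j=u^n(x_j)$ for $j\in I$. Put $b_j=j+\lambda f'(v_j)$.

Positive waves have speed $f'(\hat u)$. In units of $h$, those starting from $x_j$ therefore land on $(b_{j-1}+1,b_j)$, with density $1/(\lambda f'')\in[1/\beta,1/\alpha]$. Thus $p$ and $p'$ are as in Proposition 2.2.

*Step 2.* We claim that
$$\mathfrak Q(p)\ge\mathfrak Q(p')+\frac\alpha8\big(\max_m p'_m\big)^2.\tag{4.3}$$
Take a reduced chain for $p'$. A maximum point of $p'$ is not one of its valleys. So it can replace the peak from which no valley separates it. The chain stays reduced, and its value does not decrease.

Let $A_0,\dots,A_\nu$ be the entries of $p'$ at the peaks, and $B_1,\dots,B_\nu$ those at the valleys. Then
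$$B_l<\frac{A_l}\Lambda\le\frac1{\alpha\Lambda}<\frac1{4\beta}.$$
Replace each peak $m$ by a maximum point of $p$ on $\Gamma(m)$, and each valley $m$ by a minimum point of $p$ on $\Gamma(m)$. By (2.2) the result is a chain. By (2.3) and (2.4),
$$\mathfrak Q(p)\ge\sum_l\Big(A_l+\frac\alpha4A_l^2\Big)-\Lambda\sum_l\big(B_l+4\beta B_l^2\big).$$
Now $4\beta\Lambda B_l^2\le4\beta A_l^2/\Lambda=\alpha A_l^2/8$, and one of the $A_l$ equals $\max p'$. Taking the supremum over chains proves (4.3).

*Step 3.* Suppose $a_n>0$. The waves of the largest positive jump contribute to at most $2K+3$ entries of $P^+$. For the run containing that jump, we thus have $\max p'\ge a_n/(2K+3)$. Since $P^+$ is the sum of the sequences $p'$ over all runs, (4.1) follows from (4.3) and Points 2 and 3 of Lemma 4.2. If $a_n=0$, both sides of (4.1) vanish. ∎

### 4.4. Increasing part of $\mathfrak Q$

**Theorem 4.4.** *Inequality (4.2) holds.*

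*Proof.* We have $[d_m^{n+1}]^+=P_m^+-\min\{P_m^+,P_m^-\}$. By (3.2), this sequence is at distance $\mathcal C_n/2$ from $P^+$ in $\ell^1$. Apply Point 1 of Lemma 4.2. ∎

## 5. Unbounded Courant numbers

We work under the assumptions of Theorem 2, with $0\le c_0\le f''\le c_1$ and $c_1>0$. In particular $h\le M\tau$. Extend $f$ from $J$ to $\mathbb R$, keeping these bounds on $f''$. After translations we may assume $\bar u(-\infty)=0$ and $f(0)=0$, so that $|v|\le V$ on $J$.

Let $U$, $U^n$, $\tilde U^n$ be the primitives in $x$ of $u$, $u^n$, $\tilde u^n$ which vanish at $-\infty$. Then $U_t+f(u)=0$. The functions $U^{n+1}$ and $\tilde U^n(\tau)$ agree at the grid points, and so do $U^0$ and $U(0)$.

### 5.1. The main theorem for unbounded Courant numbers

Fix $\varepsilon\ge0$ such that $c=c_0+\varepsilon>0$, and put
$$B=4K+2c_1/c,\qquad A=Bh=4M\tau+2c_1h/c.$$
Theorem 2 follows from two one-sided bounds, proved in Sections 5.2 and 5.3:
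$$U(t_N)-U^N\le(A+h)V+\frac{h^2\log eN}{8c\tau}+\varepsilon t_NV^2,\tag{5.1}$$
$$\int[U^N-U(t_N)]^+\,dx\le6M^2V\,t_N\,\tau\log eN.\tag{5.2}$$

*Proof of Theorem 2.* If $c_0>0$, take $\varepsilon=0$. The right side of (5.1) is then at most $C\tau\log eN$. If $c_0=0$, take $\varepsilon=(h\log(eN)/t_N)^{1/2}$. It is then at most $C\tau+C(t_Nh\log eN)^{1/2}$.

By conservation, $D=U^N-U(t_N)$ vanishes outside an interval of length $\ell+6Mt_N$. So (5.1) and (5.2) bound $\|D\|_1$. Comparing $D_x$ with a difference quotient of step $r$ gives
$$\|D_x\|_1\le\frac2r\|D\|_1+\frac r2\operatorname{TV}(D_x).$$
Optimizing in $r$, we find $\|u^N-u(t_N)\|_1\le2(2V\|D\|_1)^{1/2}$, which is the claim. ∎

### 5.2. Proof of (5.1)

Define
$$\kappa_{\pm1}(z)=\pm[z]^++B\min\{h,[z+h]^+\},$$
$$Z^n(x)=\int_{\mathcal W}\kappa_{\mathcal S(s)}(x-\mathtt x(s))\,ds,\qquad\tilde Z^n(x)=\int_{\mathcal W}\kappa_{\mathcal S(s)}(x-\mathtt y(s))\,ds.$$
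The first term of $\kappa$ produces the primitive. The second counts, with weight $A$, the waves to the left of $x$. Thus
$$U^n\le Z^n\le U^n+A\operatorname{TV}(u^n),$$
and $Z^n$ is affine on each cell. The map $y\mapsto\kappa_{\pm1}(x_m-y)$ is also affine on each cell, so splitting a wave with the weights $w_i$ does not change $\tilde Z^n(x_m)$. Only cancellation does, and
$$Z^{n+1}(x_m)\ge\tilde Z^n(x_m)-A\,\mathcal C_n.\tag{5.3}$$

Let $L$ be the Legendre transform of $f(v)+\varepsilon v^2/2$. Then $L$ is convex and $L''\le1/c$. For $v\in J$, $a=f'(v)$ and $\xi\in\mathbb R$, we expand $L$ at $a+\varepsilon v$ and use $\varepsilon\le c$. This gives
$$\tau L(a+\xi/\tau)\le\tau(av-f(v))+v\xi+\frac{\xi^2}{c\tau}+\frac{\varepsilon\tau V^2}2.\tag{5.4}$$

**Lemma 5.1.** *For every $x$ there is $z$ such that*
$$\tilde Z^n(x)\ge Z^n(z)+\tau L\Big(\frac{x-z}\tau\Big)-\frac{\varepsilon\tau V^2}2.$$

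*Proof. Step 1.* Let $y$ be the smallest point with $y+\tau f'(u^n(y))\ge x$, and put $a=(x-y)/\tau$. Then $f'(u^n(y-))\le a\le f'(u^n(y))$. Choose $v$ between $u^n(y-)$ and $u^n(y)$ with $f'(v)=a$. We can and do take $v=u^n(y)$ unless $u^n(y-)<u^n(y)$.

Let $\mathcal W^-$ consist of the waves to the left of $y$, together with those at $y$ whose state lies between $u^n(y-)$ and $v$. Let $\mathcal W^+$ be its complement.

The speed of a wave is at most the larger of the two values of $f'(u^n)$ beside it. By the minimality of $y$, we therefore have $\mathtt y(s)\le x$ on $\mathcal W^-$. Moreover
$$\int_{\mathcal W^-}\mathcal S\,ds=v,\qquad\int_{\mathcal W^-}\mathcal S\sigma\,ds=f(v).$$
So $\mathcal W^-$ contributes exactly $U^n(y)+\tau(av-f(v))+A|\mathcal W^-|$ to $\tilde Z^n(x)$.

We will take $z=y-\xi$ with $0\le\xi\le h$. Since $\kappa_{\pm1}(\eta)\le\pm\eta+A$ for $\eta\ge-h$, the set $\mathcal W^-$ contributes at most $U^n(y)-v\xi+A|\mathcal W^-|$ to $Z^n(z)$. By (5.4), it suffices to find $\xi\in[0,h]$ such that
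$$\int_{\mathcal W^+}\big(\kappa_{\mathcal S}(x-\mathtt y(s))-\kappa_{\mathcal S}(y-\xi-\mathtt x(s))\big)\,ds\ge\frac{\xi^2}{c\tau}.\tag{5.5}$$

*Step 2.* On $\mathcal W^+$ we have $x-\mathtt y(s)\le2M\tau\le A$, so the first term of the integrand is nonnegative. The second vanishes if $\mathtt x(s)\ge y+h$. We may thus keep only the waves of $\mathcal W^+$ located at the single grid point $x_j\in[y,y+h)$.

These waves form a jump with left state $v$ and some size $d$. If $d=0$, take $\xi=0$. Otherwise put $\zeta=y+h-x_j\in(0,h]$, and note that
$$x-\mathtt y(s)=\zeta-h-\tau(\sigma(s)-a),\qquad\kappa_{\pm1}(y-\xi-x_j)=B[\zeta-\xi]^+.$$

*Case 1: the jump is positive.* The wave with state $v+t$ satisfies $0\le\sigma-a\le c_1t$. For $\xi=\min\{\zeta,c_1\tau d\}$, the left side of (5.5) is at least
$$B\int_0^d[\zeta-c_1\tau t]^+\,dt-Bd(\zeta-\xi)=\frac{B\xi^2}{2c_1\tau}\ge\frac{\xi^2}{c\tau}.$$

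*Case 2: the jump is negative.* Its waves have a common speed $\sigma$, with $0\le a-\sigma\le\min\{c_1d,2M\}$. If they land at or to the right of $x$, then $\xi=0$ works, because $\kappa_{-1}$ is nondecreasing on $(-\infty,0]$.

Otherwise the integrand is at least $(A-\tau(a-\sigma))-(A-B\xi)$. Take $\xi=2\tau(a-\sigma)/B$, which is at most $h$. The left side of (5.5) is then at least $Bd\xi/2$. This is at least $\xi^2/(c\tau)$, since $cB^2\ge4c_1$. ∎

*Conclusion of the proof of (5.1).* Fix $T=t_N$ and a grid point $X$. For $n<N$ set
$$\varphi_n(z)=U(T,X)-\frac{\varepsilon TV^2}2-(T-t_n)\,L\Big(\frac{X-z}{T-t_n}\Big).$$
For every constant $a$ we have $U_t+aU_x=au-f(u)\le L(a)+\varepsilon V^2/2$ a.e. Integration along segments gives $\varphi_0\le U(0)$. By the convexity of $L$,
$$\varphi_n(z)+\tau L\big((x-z)/\tau\big)\ge\varphi_{n+1}(x)\qquad\text{if }n+1<N.$$
Also, $\varphi_n$ exceeds its piecewise affine interpolant on the grid by at most $\iota_n=h^2/(8c(T-t_n))$.

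It follows that $Z^0\ge\varphi_0-\iota_0$. By Lemma 5.1, (5.3) and induction,
$$Z^n\ge\varphi_n-\sum_{k\le n}\iota_k-\sum_{k<n}\Big(A\,\mathcal C_k+\frac{\varepsilon\tau V^2}2\Big)\qquad\text{on }\mathbb R,\text{ for }n<N.$$
One more application of Lemma 5.1 and (5.3), at $x=X$, yields
$$Z^N(X)\ge U(T,X)-\varepsilon TV^2-\frac{h^2\log eN}{8c\tau}-A\sum_{k<N}\mathcal C_k.$$
Now use $U^N\ge Z^N-A\operatorname{TV}(u^N)$ and (3.3). This proves (5.1) at the grid points, without the term $hV$. That term covers the other points, since $|u^N-u(T)|\le V$. ∎

### 5.3. Proof of (5.2)

We argue as Nessyahu and Tadmor [NT]. We use Oleinik's inequality in its sharp form [Ho]: for convex $f$, $\partial_xf'(u(t))\le1/t$ in the sense of measures.

For $t\in[t_n,t_{n+1})$ let $D(t)=\tilde U^n(t-t_n)-U(t)$, which has compact support, and let $I(t)=\int[D(t)]^+dx$. By (3.1),
$$D_t=\rho-\big(f(\tilde u^n)-f(u)\big),\qquad\rho=f(\tilde u^n)-\int_{\mathcal W}\mathcal S\sigma\,\mathbf 1[\mathtt y(t-t_n,s)\le x]\,ds.$$
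Each of the two terms of $\rho$ is within $M^2\tau V$ of $f(u^n)$ in $L^1$, so $\|\rho\|_1\le2M^2\tau V$. By convexity, $D_t\le\rho-f'(u)D_x$. Integrating over $\{D>0\}$ and then by parts,
$$I'(t)\le2M^2\tau V+I(t)/t.$$

Each averaging, including the initial one, changes the primitive by at most $h^2V/8\le M^2\tau^2V/8$ in $L^1$. On $[0,\tau)$ we have $\|\tilde u^0-u\|_1\le3M\tau V$, hence $\|D_t\|_1\le5M^2\tau V$. Thus $I(\tau)\le6M^2\tau^2V$. Integrating the inequality for $I(t)/t$ from $\tau$ to $t_N$ gives
$$\frac{I(t_N)}{t_N}\le M^2\tau V\Big(6+2\log N+\frac18\sum_{n=2}^N\frac1n\Big),$$
and (5.2) follows. ∎

## 6. General fluxes

Here $f$ is only of class $C^1$. We bound the crossing directly by the cancellation.

**Lemma 6.1.** *For $t\ge0$,*
$$\mathcal C_n(t)\ge\int_{\mathcal P}\Big[1-\frac{|\mathtt y(t,s)-\mathtt y(t,s')|}h\Big]^+d\pi.\tag{6.1}$$
*Moreover*
$$E_n(\tau)\le\frac{8K^2h}\tau\int_0^\tau\mathcal C_n(t)\,dt.\tag{6.2}$$

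*Proof.* The pairs $(s_i,s_{i+1})$ with $i$ odd are disjoint, and each contains one wave of each sign. Hence $\min\{P_m^+(t),P_m^-(t)\}$ is at least the integral over these pairs of $\min\{w_m(\mathtt y(t,s)),w_m(\mathtt y(t,s'))\}$. The same holds for $i$ even. Add the two bounds, sum over $m$, and use
$$\sum_m\min\{w_m(y),w_m(y')\}=1-\frac12\sum_m|w_m(y)-w_m(y')|\ge1-\frac{|y-y'|}h.$$
This proves (6.1).

Now consider a pair with $\mathtt y(\tau,s)>\mathtt y(\tau,s')$. Its distance starts from at least $h$ and reaches $0$ before time $\tau$, at a rate of at most $2M$. So the integrand of (6.1) has time integral at least $h/(4M)$ on $[0,\tau]$. The integrand of (3.4) is at most $2M\tau$. Integrating over such pairs gives (6.2). ∎

*Proof of Theorem 3.* (a) In the second case, $\tau_n$ maximizes $\mathcal C_n$ on $[0,\tau]$. By (6.2),
$$\theta Vh<E_n(\tau)\le8K^2h\,\mathcal C_n(\tau_n).$$
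Since $\mathcal C_n(0)=0$, we have $\tau_n>0$. By (3.3), there are at most $8K^2/\theta$ such steps. As $E_n(\tau_n)\le E_n(\tau)$, they contribute at most $8K^2hV$ to $\sum E_n$.

Before time $t_N$ there are at most $t_N/\tau$ other steps, and each contributes at most $\theta Vh$. Proposition 3.1 gives the estimate.

(b) The step $\tau_n$ is independent of $u^n$. So (6.2) gives
$$E_n(\tau_n)\le E_n(\tau)\le\frac{8K^2h}\omega\,\mathbb E\big[\mathcal C_n(\tau_n)\,\big|\,u^n\big].$$
By (3.3), $\mathbb E\sum_nE_n\le8K^2hV/\omega$. We conclude again by Proposition 3.1. ∎

**Remark 6.2.** Suppose that $\tau(\max_Jf'-\min_Jf')\le(2-\gamma)h$ with $0<\gamma\le1$. A crossing pair then overshoots by at most $(1-\gamma)h$, so (6.1) gives $E_n\le h\,\mathcal C_n/\gamma$. The error is at most $\mathcal E(t_N)+2hV/\gamma$ for any steps $\tau_n\le\tau$. For a monotone flux this covers all Courant numbers below $2$.

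## Appendix A. Two counterexamples

In both examples $f(u)=u^2/2$.

**Example A.1 (maximum principle and entropy inequality).** Let $\tau_0=4h$ and $u^0=\mathbf 1_{[0,h)}$. The rarefaction spreads over $(0,4h)$ and the shock lands at $3h$. The nonzero values of $u^1$ are
$$\tfrac18,\quad\tfrac38,\quad\tfrac58,\quad-\tfrac18.$$
So $u^1$ takes a negative value, and $\|u^1\|_1=\frac54\|u^0\|_1$. No conservative discrete inequality for the entropy $|u|$ can hold.

**Example A.2 (Oleinik's estimate).** Let $\tau_0=2h$ and $0<\eta<1/2$. Let $u^0$ take the successive values $1-\eta,\ 1,\ -1,\ -1+\eta$, with jumps at $-h,\ 0,\ 3h$. The shock stays at $0$, and the two rarefactions land on $(h-2\eta h,h)$ and $(h,h+2\eta h)$. Then
$$a_0=\eta,\qquad a_1=2\eta(1-\eta),\qquad\mathcal C_0=2\eta^2.$$
For small $\eta$ the largest positive jump nearly doubles, and the increase is not bounded by a multiple of the cancellation. The functional $\mathfrak Q$ has counted both rarefactions from the start: $\mathfrak Q_0=2\eta$ and $\mathfrak Q_1=2\eta(1-\eta)$.
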